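\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,enumitem}
\usepackage[a4paper]{geometry}
\usepackage[colorlinks=true]{hyperref}
\setlist[enumerate,1]{nosep,label=(\alph*)}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\dtv}{d_{TV}}
\DeclareMathOperator{\Unif}{Unif}
\DeclareMathOperator{\Pl}{Pl}
\DeclareMathOperator{\cyc}{cyc}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\ct}{ct}
\DeclareMathOperator{\Id}{Id}
\newcommand{\kS}{\mathfrak{S}}
\newcommand{\kA}{\mathfrak{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}

\title{Quantum walks on symmetric groups:\\ sharp bounds on mixing and the lengths of cycles}
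\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A continuous-time quantum walk on a normal Cayley graph of $\kS_n$ stays at total variation distance $1-o(1)$ from the uniform distribution at all times. We prove this with the optimal rate, answering a question asked by Gerhardt and Watrous in 2003. For transpositions, we then compute exactly the law of the length of the cycle containing a given point. As an application, we show that when intermediate measurements are allowed, the least total time needed to mix is asymptotic to $3j_1/(2\sqrt n)$, where $j_1$ is the first positive zero of the Bessel function $J_1$.
\end{abstract}

\renewcommand\abstractname{Résumé}
\begin{abstract}
Nous montrons qu'une marche quantique en temps continu sur un graphe de Cayley normal de $\kS_n$ reste à distance $1-o(1)$ de la loi uniforme, ce qui répond à une question de Gerhardt et Watrous. Pour les transpositions, nous calculons la loi de la longueur d'un cycle, puis le temps de mélange optimal lorsque des mesures intermédiaires sont permises.
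\end{abstract}

\renewcommand\abstractname{Resumo}
\begin{abstract}
Ni montras, ke kontinutempa kvantuma promenado sur normala grafeo de Cayley de $\kS_n$ restas je distanco $1-o(1)$ de la unuforma distribuo, kio respondas demandon de Gerhardt kaj Watrous. Por la transpozoj ni kalkulas la distribuon de la longo de ciklo, kaj la optimuman miksotempon kiam intertempaj mezuroj estas permesataj.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Context}

Random walks on the symmetric group whose steps are invariant under conjugation can be analysed through characters. Diaconis and Shahshahani \cite{DS81} showed in this way that about $\frac12 n\ln n$ random transpositions mix a deck of $n$ cards. The cycles of this walk are also well understood. Schramm \cite{Sch05} described the macroscopic cycles which appear after $n/2$ steps, and exact formulas for the expected number of cycles of each length were found by Alon and Kozma \cite{AK13} and by Berestycki and Kozma \cite{BK15}.

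\medskip

Continuous-time quantum walks, introduced by Farhi and Gutmann \cite{FG98}, replace the heat equation on a graph by the Schrödinger equation. They can be very good at mixing. On the hypercube, Moore and Russell \cite{MR02} found that the walk is exactly uniform at a time which is smaller than the classical mixing time by a logarithmic factor. Since a unitary evolution does not converge, one also considers its average over time, called the limiting distribution \cite{AAKV01}, and the effect of repeated measurements \cite{Ric07}.

Ahmadi, Belk, Tamon and Wendler \cite{ABTW02} asked whether such walks mix on symmetric groups. Gerhardt and Watrous \cite{GW03}, who were motivated by the graph isomorphism problem, proved that the walk generated by transpositions is not exactly uniform. They left open whether it is close to uniform. The purpose of this paper is to answer this question for all conjugacy invariant generating sets, and to describe what the walk does instead of mixing.

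\medskip

For $\sigma\in\kS_n$, we write $f_k(\sigma)$ for its number of $k$-cycles, $\cyc(\sigma)$ for its total number of cycles, and $\ell(\sigma)$ for the length of the cycle containing $1$. The letter $C$ stands for a positive constant, independent of $n$, which may change from line to line.

\subsection{The question of Gerhardt and Watrous}

Let $S\subset\kS_n\setminus\{\Id\}$ be a union of conjugacy classes. The Cayley graph of $(\kS_n,S)$ is then called normal. Let $A_S$ be its adjacency matrix. The amplitudes of the quantum walk, its distribution at time $t$, and its limiting distribution are
\[
\psi_t^S=e^{itA_S}\mathbf 1_{\Id},\qquad P_t^S(\sigma)=|\psi_t^S(\sigma)|^2,\qquad \overline P^S=\lim_{T\to\infty}\frac1T\int_0^TP_t^S\,dt.
\]
We omit $S$ from the notation when it is the class of transpositions.

\begin{theorem}[\cite{GW03}, Section 3.2]\label{thm:GW}
If $\sigma$ is an $n$-cycle, then $P_t(\sigma)=(2\sin(nt/2))^{2n-2}/(n!)^2$. Consequently, for every $t$,
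\[
\dtv(P_t,\Unif_{\kS_n})\ge\frac1n-\frac{2^{2n-2}}{n\cdot n!}.
\]
\end{theorem}

Gerhardt and Watrous also obtained bounds of order $1/n$ for $\overline P^S$ when $S$ is a class of cycles. They expected the true distance to be much larger, and asked the following.

\begin{question}[\cite{GW03}, Section 4]\label{q:GW}
Is the limiting distribution bounded away from uniform by a constant?
\end{question}

In the same paragraph they proposed to study the effect of decoherence on these walks.

More recently, Banerjee \cite{Ban23} showed that Szegedy's discrete-time walk generated by transpositions also avoids the $n$-cycles. He, Hutsalyuk, Mussardo and Stampiggi \cite{HHMS26} examined $\overline P$ numerically, and studied a model in which classical jumps are added to the unitary dynamics. The $n$-cycles make up a fraction $1/n$ of the group, and to our knowledge no lower bound of larger order was known in Question \ref{q:GW}.

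\subsection{Main results}

Our first result answers Question \ref{q:GW}. The distance tends to $1$, whatever the generating set and the time.

\begin{theorem}\label{thm:main}
As $n\to\infty$, uniformly over all unions of conjugacy classes $S$ and all $t\in\mathbb R$,
\begin{equation}\label{eq:main}
1-\dtv\big(P_t^S,\Unif_{\kS_n}\big)\le\exp\Big(-\Big(\frac1\pi+o(1)\Big)\sqrt n\ln n\Big).
\end{equation}
The same holds with $\overline P^S$ in place of $P_t^S$, and with $\kA_n$ in place of $\kS_n$. The constant $1/\pi$ is optimal: there are conjugacy classes $\mathcal C_n$ for which $\overline P^{\mathcal C_n}$ satisfies \eqref{eq:main} with equality.
\end{theorem}

The mechanism is simple. A typical Young diagram has about $\frac2\pi\sqrt n$ diagonal hooks, and this forces the walk to have at least as many cycles, while a uniform permutation has about $\ln n$. The bound also holds for Szegedy's walk (Proposition \ref{prop:szegedy}).

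\medskip

The remaining results concern transpositions. Let $L_n$ be the Laguerre polynomial of degree $n$ and $J_k$ the Bessel function of order $k$. The next formula contains Theorem \ref{thm:GW} as the case $k=n$.

\begin{theorem}\label{thm:exact}
Let $n,k\ge1$ and $t\in\mathbb R$, and set $z=\sin(kt/2)$. Then
\[
P_t(\ell=k)=\frac1{4\pi n}\int_0^\pi\cos(k\phi)\Big(1-L_n\big(16z^2\sin^2(\phi/2)\big)\Big)\Big(\frac1{\sin^2(\phi/2)}-\frac1{z^2}\Big)d\phi,
\]
where the right hand side is extended by continuity at $z=0$.
\end{theorem}

This formula reveals a phase transition at time $1/(2\sqrt n)$. Let $X$ and $X'$ be independent variables with the arcsine law on $[-2,2]$. For $\tau,u>0$, set
\[
q_k(\tau)=\Big(\frac{J_k(2k\tau)}{k\tau}\Big)^2\qquad\text{and}\qquad g_\tau(u)=\E\big[(2|\sin(\tau u/2)|X-u)_+\big].
\]

\begin{theorem}\label{thm:transition}
Fix $\tau>0$ and let $t=\tau/\sqrt n$. As $n\to\infty$, we have $P_t(\ell=k)\to q_k(\tau)$ for each $k$. Moreover, the law of $\ell/\sqrt n$ under $P_t$ converges to the law with an atom of mass $\sum_kq_k(\tau)$ at $0$ and density $g_\tau$ on $(0,\infty)$. The function $g_\tau$ vanishes identically if and only if $\tau\le1/2$.
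\end{theorem}

In the limiting distribution, cycle lengths become hook lengths.

\begin{theorem}\label{thm:hooks}
For every $n$, the law of $\ell$ under $\overline P$ is that of the hook length of a uniform box in a Plancherel distributed Young diagram of size $n$. As $n\to\infty$, the law of $\ell/\sqrt n$ under $\overline P$ converges to the law with density $\E[(X-X'-u)_+]$ on $[0,4]$.
\end{theorem}

We finally consider decoherence, in the form of repeated measurements. Fix durations $t_1,\dots,t_r\ge0$ in advance. Run the walk for time $t_1$, measure its position, run it for time $t_2$, measure again, and so on. The last outcome has law $P_{t_1}*\dots*P_{t_r}$. We determine the least total time for which this can be close to uniform. Let $j_1=3.8317\ldots$ be the first positive zero of $J_1$, and set $\tau_*=j_1/2$.

\begin{theorem}\label{thm:time}
\begin{enumerate}
\item If $t=\tau_*/\sqrt n$, then $\dtv(P_t^{*3},\Unif_{\kS_n})\to0$.
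\item Let $0<T<3\tau_*$. There is $c>0$ such that, for $n$ large enough, for all $r\ge1$ and all $t_1,\dots,t_r\ge0$ with $t_1+\dots+t_r\le T/\sqrt n$,
\[
\dtv(P_{t_1}*\dots*P_{t_r},\Unif_{\kS_n})\ge c.
\]
\end{enumerate}
\end{theorem}

In the same units of time, the classical walk mixes at time $(\ln n)/n$. Hence no schedule of measurements gives a quantum speedup. One may also ask for the least number of measurements. One is never enough by Theorem \ref{thm:main}, and two are.

\begin{theorem}\label{thm:two}
\begin{enumerate}
\item If $n^{1/4}t\to\infty$ and $t\le1/\ln n$, then $\dtv(P_t^{*2},\Unif_{\kS_n})\to0$.
\item We have $\dtv(\overline P^{*3},\Unif_{\kS_n})\to0$.
\end{enumerate}
\end{theorem}

\begin{remark}
The identity $\sum_kq_k(\tau)=1$ for $\tau\le1/2$, which Theorem \ref{thm:transition} recovers, is a classical Kapteyn series \cite[Chapter 17]{Wat44}. Under the boson--fermion correspondence, the transposition walk is a system of free fermions. In that setting Bessel expansions of the density \cite{RCB99} and the formation of shocks \cite{BAW06} are known in physics, and $\tau=1/2$ can be read as a shock time. We do not use these results.
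\end{remark}

\subsection{Structure of the paper}

Section \ref{s:prelim} recalls the classical facts that we need. Theorem \ref{thm:main} is proved in Section \ref{s:distance}. Section \ref{s:exact} contains the proofs of Theorems \ref{thm:hooks} and \ref{thm:exact}. In Section \ref{s:asymptotics} we estimate the exact formula and deduce Theorem \ref{thm:transition}. In Section \ref{s:measure} we combine these estimates with character bounds to prove Theorems \ref{thm:time} and \ref{thm:two}.

\section{Preliminaries}\label{s:prelim}

\subsection{Characters and border strips}

We refer to \cite[Chapter I]{Mac95} for characters and symmetric functions. For $\lambda\vdash n$, let $\chi^\lambda$ be the associated irreducible character, $d_\lambda$ its dimension, and $\Pl_n(\lambda)=d_\lambda^2/n!$ its Plancherel measure. The functions $e_\lambda=d_\lambda\chi^\lambda/n!$ are orthogonal for the counting measure on $\kS_n$. They sum to $\mathbf 1_{\Id}$, and $\|e_\lambda\|^2=\Pl_n(\lambda)$. They are eigenvectors of $A_S$, and
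\begin{equation}\label{eq:spectral}
\psi_t^S=\sum_{\lambda\vdash n}e^{it\omega_\lambda}e_\lambda,\qquad\text{where}\quad\omega_\lambda=\frac1{d_\lambda}\sum_{\sigma\in S}\chi^\lambda(\sigma).
\end{equation}
The content of the box in row $a$ and column $b$ is $b-a$. We write $\ct(\lambda)$ for the sum of the contents of $\lambda$. For transpositions, $\omega_\lambda=\ct(\lambda)$.

A border strip of size $k$ is a connected skew diagram $\lambda/\nu$ with exactly one box of each of $k$ consecutive contents. Its sign $\epsilon(\lambda/\nu)$ is $+1$ if it has an odd number of rows, and $-1$ otherwise. The border strips of size $k$ which can be removed from $\lambda$ are in bijection with the boxes of $\lambda$ of hook length $k$. By the Murnaghan--Nakayama rule, $\chi^\lambda(\sigma)$ is the signed number of ways to empty $\lambda$ by removing border strips whose sizes are the cycle lengths of $\sigma$, taken in any fixed order.

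Finally, $\delta(\lambda)$ is the number of boxes of content $0$, and $\lambda_1$ and $\lambda_1'$ are the lengths of the first row and of the first column.

\subsection{The Plancherel measure}

We use two classical results. The first one is the limit shape theorem; see also \cite[Chapter 1]{Rom15}.

\begin{theorem}[\cite{LoSh77,VK77}]\label{thm:LSVK}
Let $\lambda\sim\Pl_n$. In probability, $\delta(\lambda)/\sqrt n\to2/\pi$, both $\lambda_1/\sqrt n$ and $\lambda_1'/\sqrt n$ tend to $2$, and the measure giving mass $1/\sqrt n$ to each point $(\lambda_a-a)/\sqrt n$, $a\ge1$, converges vaguely to $\P(X>x)\,dx$.
\end{theorem}

The Plancherel growth process is a Markov chain $\lambda^{(1)}\subset\lambda^{(2)}\subset\cdots$ with $\lambda^{(n)}\sim\Pl_n$ for each $n$.

\begin{theorem}[\cite{Ker93}]\label{thm:kerov}
The conditional law of $(\ct(\lambda^{(n)})-\ct(\lambda^{(n-1)}))/\sqrt n$ given $\lambda^{(n-1)}$ converges weakly, in probability, to the semicircle law on $[-2,2]$.
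\end{theorem}

\subsection{Laguerre polynomials and Bessel functions}

Recall that
\[
L_n(y)=\sum_{a\ge0}\binom na\frac{(-y)^a}{a!},\qquad J_k(2y)=\sum_{a\ge0}\frac{(-1)^ay^{2a+k}}{a!\,(a+k)!},\qquad J_0(2y)=\E[\cos(yX)].
\]
Multiplying power series gives
\begin{equation}\label{eq:laguerre}
e^{x^2}J_0(2xw)=\sum_{n\ge0}L_n(w^2)\frac{x^{2n}}{n!}.
\end{equation}
Neumann's addition theorem \cite[Section 11.2]{Wat44} gives
\begin{equation}\label{eq:neumann}
1-J_0\big(2y\sin(\phi/2)\big)=2\sum_{h\ge1}J_h(y)^2\big(1-\cos(h\phi)\big).
\end{equation}

\begin{lemma}\label{lem:F}
Let $F(w)=1-L_n(w^2)$.
\begin{enumerate}
\item For $|w|\le4$, we have $|F(w)|\le C\min(1,nw^2)$, $|F'(w)|\le Cn|w|$ and $|F''(w)|\le Cn$.
\item If $nw^2$ stays bounded, then $F(w)=1-J_0(2\sqrt n\,w)+O(nw^4)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $Z$ be a standard Gaussian variable and $H_n$ the monic Hermite polynomials associated with its law. Extracting the coefficient of $a^nb^n$ in
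\[
\E\big[e^{iwZ}e^{aZ-a^2/2}e^{bZ-b^2/2}\big]=e^{-w^2/2}e^{ab+iw(a+b)}
\]
shows that $\Phi(w):=e^{-w^2/2}L_n(w^2)$ equals $\E[e^{iwZ}H_n(Z)^2]/n!$. Hence $\Phi$ is the characteristic function of a probability measure, whose second moment is $-\Phi''(0)=2n+1$. It follows that $|\Phi|\le1$, $|\Phi'|\le\sqrt{2n+1}$ and $|\Phi''|\le2n+1$. This gives $|F|\le C$ and $|F''|\le Cn$ on $[-4,4]$. The other bounds follow since $F(0)=F'(0)=0$.

(b) Compare the two series term by term, using $0\le\frac{n^a}{a!}-\binom na\le\binom a2\frac{n^{a-1}}{a!}$.
\end{proof}

\section{Sharp bounds on the distance to uniformity}\label{s:distance}

\subsection{A lower bound on the number of cycles}

We first transfer information from Young diagrams to the walk.

\begin{lemma}\label{lem:transfer}
For all $S$, $t$ and $a$, we have
\[
P_t^S(\cyc\le a)\le\Pl_n(\delta\le a)\qquad\text{and}\qquad P_t^S(\ell>a)\le\Pl_n(\lambda_1+\lambda_1'>a).
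\]
\end{lemma}

\begin{proof}
A border strip has at most one box of content $0$. This gives the classical fact that $\chi^\lambda(\sigma)=0$ when $\cyc(\sigma)<\delta(\lambda)$. On the set $\{\cyc\le a\}$, the function $\psi_t^S$ therefore coincides with $\sum_{\delta(\lambda)\le a}e^{it\omega_\lambda}e_\lambda$. The squared norm of the latter function over the whole group is $\Pl_n(\delta\le a)$, which proves the first bound. The second is proved in the same way, since a border strip contained in $\lambda$ has size less than $\lambda_1+\lambda_1'$.
\end{proof}

To obtain the sharp rate, we need short diagonals to be very unlikely.

\begin{lemma}\label{lem:diagonal}
Let $0<\varepsilon<2/\pi$ and $a=\lfloor(2/\pi-\varepsilon)\sqrt n\rfloor$. For $n$ large enough, $\Pl_n(\delta\le a)\le e^{-\varepsilon^4n/50}$.
\end{lemma}

\begin{proof}
Let $b=\lfloor(2/\pi-\varepsilon/2)\sqrt n\rfloor$ and $Y=\lambda_{a+1}+\dots+\lambda_b$. If $\delta\ge b$ then $Y\ge(b-a)b$. By Theorem \ref{thm:LSVK}, we get $\E[Y]\ge(b-a)b-o(n)$. If $\delta\le a$ then $\lambda_{a+1}\le a$, so for large $n$,
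\[
Y\le(b-a)a\le\E[Y]-\varepsilon^2n/5.
\]
Realize $\lambda$ as the Robinson--Schensted shape of $n$ independent uniform variables on $[0,1]$. By Greene's theorem \cite{Gre74}, $\lambda_1+\dots+\lambda_k$ is the largest size of a union of $k$ increasing subsequences. Changing one variable changes this sum by at most $1$, and $Y$ by at most $2$. The bounded differences inequality \cite{McD89} gives $\P(Y\le\E[Y]-u)\le e^{-u^2/(2n)}$. We take $u=\varepsilon^2n/5$.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem \ref{thm:main}]
Let $\varepsilon$ and $a$ be as in Lemma \ref{lem:diagonal}. Under $\Unif_{\kS_n}$, the number of cycles is a sum of independent Bernoulli variables of parameters $1,\frac12,\dots,\frac1n$. Hence
\[
\Unif_{\kS_n}(\cyc\ge a)\le\frac{(1+\ln n)^a}{a!}=\exp\Big(-\Big(\frac1\pi-\frac\varepsilon2+o(1)\Big)\sqrt n\ln n\Big).
\]
For any probability measure $P$ on $\kS_n$,
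\begin{equation}\label{eq:overlap}
1-\dtv(P,\Unif_{\kS_n})=\sum_\sigma\min\big(P(\sigma),1/n!\big)\le P(\cyc<a)+\Unif_{\kS_n}(\cyc\ge a).
\end{equation}
For $P=P_t^S$, and by averaging for $P=\overline P^S$, the first term is at most $e^{-\varepsilon^4n/50}$ by Lemmas \ref{lem:transfer} and \ref{lem:diagonal}. Replacing $\kS_n$ by $\kA_n$ at most doubles the second term. Since $\varepsilon$ is arbitrary, \eqref{eq:main} follows.
\end{proof}

\subsection{Sharpness of the bound}

\begin{proof}[End of the proof of Theorem \ref{thm:main}]
Let $p(n)=e^{O(\sqrt n)}$ be the number of partitions of $n$. By Theorem \ref{thm:LSVK}, we can choose $\lambda\vdash n$ with $\delta:=\delta(\lambda)\sim\frac2\pi\sqrt n$ and $\Pl_n(\lambda)\ge1/(2p(n))$. Let $h_1>\dots>h_\delta$ be the hook lengths of its diagonal boxes, and let $\mathcal C$ be the class of cycle type $(h_1,\dots,h_\delta)$. The only border strip of size $h_1$ which can be removed from $\lambda$ is its whole rim, and the remaining diagram has diagonal hook lengths $h_2,\dots,h_\delta$. By induction, $\chi^\lambda=\pm1$ on $\mathcal C$.

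Take $S=\mathcal C$ and $\sigma\in\mathcal C$. By \eqref{eq:spectral},
\[
\overline P^{\mathcal C}(\sigma)=\sum_\omega\Big(\sum_{\nu\,:\,\omega_\nu=\omega}e_\nu(\sigma)\Big)^2.
\]
As $\sigma$ lies in the generating class, $e_\nu(\sigma)=\Pl_n(\nu)\,\omega_\nu/|\mathcal C|$, so the terms of each inner sum have the same sign. Hence $\overline P^{\mathcal C}(\sigma)\ge e_\lambda(\sigma)^2=\Pl_n(\lambda)/n!$. By the equality in \eqref{eq:overlap} and the arithmetic-geometric mean inequality,
\[
1-\dtv\big(\overline P^{\mathcal C},\Unif_{\kS_n}\big)\ge\frac{|\mathcal C|\Pl_n(\lambda)}{n!}=\frac{\Pl_n(\lambda)}{h_1\cdots h_\delta}\ge\frac{(\delta/n)^\delta}{2p(n)}=e^{-(1/\pi+o(1))\sqrt n\ln n}.\qedhere
\]
\end{proof}

\subsection{Discrete time}

Szegedy's walk \cite{Sze04} lives on the oriented edges $(\sigma,\sigma')$ of the transposition graph. Let $R$ be the operator which reverses edges, let $V$ be the isometry $Vf(\sigma,\sigma')=\binom n2^{-1/2}f(\sigma)$, and consider the unitary operator $W=R(2VV^*-I)$. Let $Q_m$ be the law of the origin of the edge obtained by measuring $W^mV\mathbf 1_{\Id}$. The walk studied in \cite{Ban23} corresponds to even values of $m$.

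\begin{proposition}\label{prop:szegedy}
The bound \eqref{eq:main} holds for $Q_m$, uniformly in $m\ge0$.
\end{proposition}

\begin{proof}
Let $M=V^*RV=A/\binom n2$. We have $WV=RV$ and $WRV=2RVM-V$. By induction, $W^mV=Vu(M)+RVv(M)$ for some polynomials $u$ and $v$. Let $a$ be as in Lemma \ref{lem:diagonal}, and $f=\sum_{\delta(\lambda)>a}e_\lambda$. The functions $u(M)f$ and $v(M)f$ vanish on $\{\cyc\le a\}$. A transposition changes the number of cycles by one, so $W^mVf$ vanishes on the edges whose origin has fewer than $a$ cycles. Hence $Q_m(\cyc<a)\le\|\mathbf 1_{\Id}-f\|^2=\Pl_n(\delta\le a)$, and we conclude with \eqref{eq:overlap} as before.
\end{proof}

\section{Exact formulas for cycle lengths}\label{s:exact}

From now on the walk is generated by transpositions. Let $\E_t$ be the expectation under $P_t$. By conjugacy invariance,
\[
m_k(t):=nP_t(\ell=k)=\E_t[kf_k].
\]
Let $\Lambda$ be the algebra of complex symmetric functions, with the Hermitian product for which the Schur functions $s_\lambda$ are orthonormal. Let $p_k$ be the power sums, and $p_k^\perp=k\,\partial/\partial p_k$ the adjoint of the multiplication by $p_k$. The Murnaghan--Nakayama rule reads $p_k^\perp s_\lambda=\sum_\nu\epsilon(\lambda/\nu)s_\nu$, where $\lambda/\nu$ runs over border strips of size $k$.

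The map $\chi^\lambda\mapsto\sqrt{n!}\,s_\lambda$ is an isometry from class functions to $\Lambda$. It sends the indicator of the class of type $\mu$ to a multiple of $p_\mu$. It therefore turns the multiplication by $kf_k$ into $p_kp_k^\perp$, and
\begin{equation}\label{eq:mk}
m_k(t)=\Big\|p_k^\perp\sum_{\lambda\vdash n}\frac{d_\lambda}{\sqrt{n!}}e^{it\ct(\lambda)}s_\lambda\Big\|^2
=\frac1{n!}\sum_{\nu\vdash n-k}\Big|\sum_\lambda\epsilon(\lambda/\nu)\,d_\lambda\,e^{it\ct(\lambda/\nu)}\Big|^2.
\end{equation}
The inner sum is over the diagrams $\lambda\vdash n$ such that $\lambda/\nu$ is a border strip, and $\ct(\lambda/\nu)=\ct(\lambda)-\ct(\nu)$.

\subsection{The limiting distribution}

\begin{proof}[Proof of Theorem \ref{thm:hooks}]
A border strip of size $k$ added to $\nu$ is determined by its $k$ consecutive contents, hence by their sum. The frequencies in each inner sum of \eqref{eq:mk} are therefore distinct, and the cross terms vanish when we average over $t$. We obtain
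\[
n\overline P(\ell=k)=\sum_{\lambda\vdash n}\Pl_n(\lambda)\cdot\#\{\text{boxes of $\lambda$ of hook length $k$}\},
\]
which is the first assertion.

The boxes of $\lambda$ are in bijection with the pairs of integers $x>y$ such that $x$ belongs to $\{\lambda_a-a:a\ge1\}$ and $y$ does not. The hook length is then $x-y$. By Theorem \ref{thm:LSVK}, the empirical measure of the $n$ points $(x,y)/\sqrt n$ converges vaguely, in probability, to the measure with density $\P(X>x)\P(X'\le y)\mathbf 1_{x>y}$. The image of this measure by $(x,y)\mapsto x-y$ has density $\E[(X-X'-u)_+]$ at $u>0$. Its total mass is $\frac14\E[(X-X')^2]=1$, so the convergence is weak. The second assertion follows.
\end{proof}

\subsection{The distribution at a given time}

Fix $k$ and $t$ with $z=\sin(kt/2)\ne0$, and let $\theta=kt$. For $r\ge1$, define operators on $\Lambda$ by
\[
\cE_rs_\lambda=\sum_\nu\epsilon(\lambda/\nu)e^{i\theta\ct(\lambda/\nu)/r}s_\nu,\qquad
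\cE_{-r}s_\nu=\sum_\lambda\epsilon(\lambda/\nu)e^{i\theta\ct(\lambda/\nu)/r}s_\lambda,
\]
where $\lambda/\nu$ runs over border strips of size $r$. Set also
\[
\cE_0s_\lambda=\Big(\frac1{2iz}+2iz\sum_{\square\in\lambda}e^{i\theta\ct(\square)}\Big)s_\lambda.
\]
These are the operators $\cE_r(i\theta)$ of Okounkov and Pandharipande \cite[Section 2.2]{OP06}. Let $U$ be the multiplication by $p_1$ and $D=p_1^\perp$. The commutation relations given there specialize to
\begin{equation}\label{eq:comm}
[D,U]=1,\qquad[D,\cE_r]=2iz\,\cE_{r+1},\qquad[\cE_r,U]=2iz\,\cE_{r-1}\qquad(r\in\mathbb Z).
\end{equation}

\begin{lemma}\label{lem:series}
Write $m_k^{(n)}(t)$ to show the dependence on $n$. As formal power series in $x$,
\[
\sum_{n\ge1}m_k^{(n)}(t)\frac{x^{2n}}{n!}=e^{x^2}\Big(\frac{J_k(4zx)^2}{4z^2}+\sum_{h>k}(h-k)J_h(4zx)^2\Big).
\]
\end{lemma}

\begin{proof}
Since $p_1^n=\sum_\lambda d_\lambda s_\lambda$, \eqref{eq:mk} reads $m_k^{(n)}(t)=\|\cE_kp_1^n\|^2/n!$. We work in $\Lambda[[x]]$, treating $x$ as real. Different degrees are orthogonal, so the left hand side is $\|\cE_ke^{xU}1\|^2$. By \eqref{eq:comm},
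\[
\cE_ke^{xU}1=e^{xU}v,\qquad\text{where}\quad v=\sum_{a\ge0}\frac{(2izx)^a}{a!}\cE_{k-a}1.
\]
As $e^{xD}e^{xU}=e^{x^2}e^{xU}e^{xD}$, we have $\|e^{xU}v\|^2=e^{x^2}\|e^{xD}v\|^2$. Now $D1=0$, and $\cE_r1=0$ for $r>0$. Using \eqref{eq:comm} again and grouping the terms according to $h=a-b$, we get
\[
e^{xD}v=\sum_{a,b\ge0}\frac{(2izx)^{a+b}}{a!\,b!}\cE_{k-a+b}1=\sum_{h\ge k}i^hJ_h(4zx)\,\cE_{k-h}1.
\]
The vectors $\cE_{k-h}1$ have different degrees, so they are orthogonal. We have $\|\cE_01\|^2=1/(4z^2)$. For $r\ge1$, the vector $\cE_{-r}1$ is a combination of the $r$ Schur functions of hook shape and size $r$, with coefficients of modulus $1$. Hence $\|\cE_{-r}1\|^2=r$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:exact}]
By continuity we may assume $z\ne0$. Fejér's identity $\frac{1-\cos(h\phi)}{2\sin^2(\phi/2)}=\sum_{|a|<h}(h-|a|)e^{ia\phi}$ gives, for $h\ge1$,
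\[
\frac1{4\pi}\int_0^\pi\cos(k\phi)\cdot2\big(1-\cos(h\phi)\big)\Big(\frac1{\sin^2(\phi/2)}-\frac1{z^2}\Big)d\phi=(h-k)_++\frac{\mathbf 1_{h=k}}{4z^2}.
\]
By \eqref{eq:neumann}, the series of Lemma \ref{lem:series} is therefore equal to
\[
\frac1{4\pi}\int_0^\pi\cos(k\phi)\,e^{x^2}\Big(1-J_0\big(8zx\sin(\phi/2)\big)\Big)\Big(\frac1{\sin^2(\phi/2)}-\frac1{z^2}\Big)d\phi.
\]
It remains to extract the coefficient of $x^{2n}/n!$, using \eqref{eq:laguerre} with $w=4z\sin(\phi/2)$.
\end{proof}

\section{Asymptotics of cycle lengths}\label{s:asymptotics}

\subsection{Estimates on the exact formula}

Recall that $z=\sin(kt/2)$ and $F(w)=1-L_n(w^2)$. By Theorem \ref{thm:exact}, $m_k(t)=\alpha_k+\beta_k$, where
\[
\alpha_k=-\frac1{4\pi z^2}\int_0^\pi\cos(k\phi)F\big(4z\sin\tfrac\phi2\big)d\phi,\qquad
\beta_k=\frac1{4\pi}\int_0^\pi\cos(k\phi)\frac{F(4z\sin\frac\phi2)}{\sin^2\frac\phi2}d\phi.
\]
Both are polynomials in $z$, so we may assume $z\neq0$ when estimating them. The first term accounts for cycles of bounded length, and the second for cycles of length of order $\sqrt n$.

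\begin{proposition}\label{prop:estimates}
\begin{enumerate}
\item For all $n$, $k$ and $t$, we have $|\alpha_k|\le C\min(z^{-2},n/k^2)$ and $|\beta_k|\le C\sqrt n\,|z|$, where $C$ is universal.
\item Fix $k$ and $T$. Uniformly for $0<\tau\le T$, we have $m_k(\tau/\sqrt n)=nq_k(\tau)+O(\tau)$.
\item Uniformly in $k$ and $t$, we have $\beta_k/\sqrt n=\E\big[(2|z|X-k/\sqrt n)_+\big]+o(1)$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) We use Lemma \ref{lem:F}(a). Since $F$ is bounded on $[-4,4]$, we have $|\alpha_k|\le Cz^{-2}$. The function $\phi\mapsto F(4z\sin(\phi/2))$ is even and $2\pi$-periodic, and its second derivative is bounded by $Cnz^2$. Two integrations by parts give $|\alpha_k|\le Cn/k^2$. Finally,
\[
|\beta_k|\le C\int_0^\infty\min(nz^2,\phi^{-2})\,d\phi=2C\sqrt n\,|z|.
\]

(b) Here $\sqrt n\,z=O(\tau)$, so $\beta_k=O(\tau)$. By Lemma \ref{lem:F}(b) and \eqref{eq:neumann},
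\[
\alpha_k=\frac{J_k(4\sqrt n\,z)^2}{4z^2}+O(nz^2)=nq_k(\tau')+O(\tau^2),
\]
where $\tau'=2\sqrt n\,z/k=\tau+O(\tau^3/n)$. As $q_k$ extends to an entire function, $nq_k(\tau')=nq_k(\tau)+O(\tau^3)$.

(c) Let $u=k/\sqrt n$. The change of variables $\phi=v/\sqrt n$ gives
\[
\frac{\beta_k}{\sqrt n}=\frac1\pi\int_0^{\pi\sqrt n}\cos(uv)\,\frac{F\big(4z\sin\frac v{2\sqrt n}\big)}{4n\sin^2\frac v{2\sqrt n}}\,dv.
\]
By Lemma \ref{lem:F}, the fraction is bounded by $C\min(1,v^{-2})$, and for each $v>0$ it converges to $(1-J_0(4zv))/v^2$, uniformly in $z\in[-1,1]$. By dominated convergence, uniformly in $u$ and $z$,
\[
\frac{\beta_k}{\sqrt n}=\E\Big[\frac1\pi\int_0^\infty\cos(uv)\frac{1-\cos(2zXv)}{v^2}\,dv\Big]+o(1).
\]
Since $\int_0^\infty(1-\cos(av))v^{-2}dv=\pi|a|/2$, the expression in brackets equals $\frac12(2|zX|-u)_+$. We conclude by symmetry of $X$.
\end{proof}

\subsection{The phase transition}

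\begin{proof}[Proof of Theorem \ref{thm:transition}]
The convergence $P_t(\ell=k)\to q_k(\tau)$ follows from Proposition \ref{prop:estimates}(b). Let $\varepsilon>0$ and $K\ge1$. By part (a) of the same proposition,
\[
P_t(K<\ell\le\varepsilon\sqrt n)\le C/K+C\varepsilon.
\]
By parts (a) and (c), uniformly for $\varepsilon\sqrt n<k\le5\sqrt n$,
\[
P_t(\ell=k)=\frac{g_\tau(k/\sqrt n)+o(1)}{\sqrt n}.
\]
Finally, $P_t(\ell>5\sqrt n)\to0$ by Lemma \ref{lem:transfer} and Theorem \ref{thm:LSVK}. The function $g_\tau$ is continuous and bounded, and vanishes on $[4,\infty)$. Letting $n\to\infty$, and then $K\to\infty$ and $\varepsilon\to0$, we obtain the limit law.

We have $g_\tau(u)>0$ if and only if $4|\sin(\tau u/2)|>u$. Such a $u>0$ exists if and only if $\tau>1/2$.
\end{proof}

\section{Application to repeated measurements}\label{s:measure}

\subsection{A sufficient condition for mixing}

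For $\sigma\in\kS_n$, let $\Sigma_k=\sum_{a\le k}af_a(\sigma)$. After a summation by parts, the orbit growth exponent of Larsen and Shalev \cite{LS08} is
\begin{equation}\label{eq:E}
E(\sigma)=\sum_{k\ge1}\frac1{k(k+1)}\cdot\frac{\ln\max(\Sigma_k,1)}{\ln n}.
\end{equation}
We use their character bound in the sharper form due to Teyssier and Thévenin, together with an estimate on the Witten zeta function.

\begin{theorem}[\cite{TT24}, Theorem 1.6 and Proposition 1.9]\label{thm:TT}
There is a universal constant $C_0$ such that $|\chi^\lambda(\sigma)|\le d_\lambda^{E(\sigma)+C_0/\ln n}$ for all $n\ge2$, $\lambda\vdash n$ and $\sigma\in\kS_n$. Moreover, if $\gamma_n\to\infty$, then $\sum_{\lambda\vdash n\,:\,d_\lambda>1}d_\lambda^{-\gamma_n/\ln n}\to0$.
\end{theorem}

The next lemma adapts the criterion of \cite[Section 7]{TT24} to random cycle types.

\begin{lemma}\label{lem:criterion}
Fix $r$. For each $n$, let $\sigma_1,\dots,\sigma_r$ be independent conjugacy invariant random elements of $\kS_n$. Assume that $\E[\sgn\sigma_1]\to0$, and that for some $\gamma_n\to\infty$, with probability $1-o(1)$,
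\[
\sum_{a=1}^r\big(1-E(\sigma_a)\big)\ge1+\frac{\gamma_n}{\ln n}.
\]
Then the law of $\sigma_1\cdots\sigma_r$ is at total variation distance $o(1)$ from $\Unif_{\kS_n}$.
\end{lemma}

\begin{proof}
Condition on cycle types which satisfy the inequality. The product then lies in a fixed coset of $\kA_n$. Let $\Delta$ be the distance from its law to the uniform law on this coset. The Cauchy--Schwarz inequality and the Plancherel formula give, as in \cite{DS81},
\[
4\Delta^2\le\sum_{d_\lambda>1}d_\lambda^2\prod_{a=1}^r\Big(\frac{\chi^\lambda(\sigma_a)}{d_\lambda}\Big)^2\le\sum_{d_\lambda>1}d_\lambda^{-2(\gamma_n-rC_0)/\ln n}=o(1),
\]
where we used Theorem \ref{thm:TT}. Without conditioning, the two cosets have probabilities $\frac12(1\pm\prod_a\E[\sgn\sigma_a])=\frac12+o(1)$.
\end{proof}

We now control the sign of the quantum walk.

\begin{lemma}\label{lem:sign}
\begin{enumerate}
\item For every $t$, we have $\E_t[\sgn]^2\le m_1(2t)/n$.
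\item If $\tau>0$ is fixed and $t=\tau/\sqrt n$, then $\E_t[\sgn]\to0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The graph is bipartite, so $\sgn\cdot\overline{\psi_t}=\psi_t$. Since $e^{itA}$ is a symmetric matrix, $\E_t[\sgn]=\sum_\sigma\psi_t(\sigma)^2=\psi_{2t}(\Id)$. The square of this real number is $P_{2t}(\Id)\le P_{2t}(\ell=1)$.

(b) Let $\varphi_m=\E[e^{2it\ct(\lambda^{(m)})}]$, where $(\lambda^{(m)})$ is the Plancherel growth process. By \eqref{eq:spectral}, $\psi_{2t}(\Id)=\varphi_n$. Let $\kappa$ be the value at $2\tau$ of the characteristic function of the semicircle law, so that $|\kappa|<1$. For each fixed $h\ge0$, conditioning on $\lambda^{(n-h-1)}$ and using Theorem \ref{thm:kerov} gives $\varphi_{n-h}=\kappa\varphi_{n-h-1}+o(1)$. Hence $\limsup|\varphi_n|\le|\kappa|^h$ for every $h$.
\end{proof}

\subsection{Mixing in two or three rounds}

\begin{proof}[Proof of Theorem \ref{thm:time}(a)]
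We have $q_1(\tau_*)=0$, so $\E_t[f_1]=O(1)$ by Proposition \ref{prop:estimates}(b). With probability $1-o(1)$ we have $f_1\le n^{1/4}$, and then $E(\sigma)\le\frac18+\frac12=\frac58$ by \eqref{eq:E}. Since $3\cdot\frac38>1$, the result follows from Lemmas \ref{lem:criterion} and \ref{lem:sign}(b).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:two}]
(a) Let $K=\lfloor\ln n\rfloor$. For $k\le K$ we have $kt\le1$, so $kt/\pi\le\sin(kt/2)\le kt/2$. Proposition \ref{prop:estimates}(a) gives $m_k(t)\le C(t^{-2}+k\sqrt n\,t)$. Therefore
\[
\E_t[\Sigma_k]\le\eta^2k^2\sqrt n\quad\text{for }k\le K,\qquad\text{where}\quad\eta^2=C(n^{-1/2}t^{-2}+t)\to0.
\]
By Markov's inequality, with probability at least $1-2\eta$ we have $\Sigma_k\le\eta k^4\sqrt n$ for all $k\le K$. For large $n$ we have $n^{-1/2}\le\eta\le1$, so on this event \eqref{eq:E} gives
\[
E(\sigma)\le\frac12+\frac{\frac12\ln\eta+C}{\ln n}+\frac1{K+1}\le\frac12-\frac{\frac12\ln(1/\eta)-C-1}{\ln n}.
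\]
Moreover $m_1(2t)\le C(t^{-2}+\sqrt n)=o(n)$. We conclude by Lemma \ref{lem:criterion} with $r=2$ and Lemma \ref{lem:sign}(a).

(b) The eigenvalues of $A$ are integers, so $\overline P$ is the average of $P_t$ over $t\in[0,2\pi]$. Call $t$ good if $|\sin(kt/2)|\ge n^{-1/4}$ for $k=1,2,3$. A uniform time is good with probability $1-o(1)$. For good $t$, Proposition \ref{prop:estimates}(a) gives $\E_t[\Sigma_3]\le C\sqrt n$ and $m_1(2t)\le C\sqrt n$. Hence $\E_t[\sgn]=o(1)$, and with probability $1-o(1)$ we have $\Sigma_3\le n^{0.52}$, which implies $E(\sigma)\le\frac34\cdot0.52+\frac14=0.64$. As $3\cdot0.36>1$, Lemma \ref{lem:criterion} applies to $P_{t_1}*P_{t_2}*P_{t_3}$ along any sequence of triples of good times, hence uniformly over such triples. Averaging over the three times concludes the proof.
\end{proof}

\subsection{Optimality of the total time}

Say that a sequence of conjugacy invariant random permutations $\sigma\in\kS_n$ is \emph{$k$-rich} if $\liminf\E[f_k(\sigma)]/n>0$. Since $f_k\le n$, this is equivalent to the existence of $c>0$ such that $\P(f_k(\sigma)\ge cn)\ge c$ for large $n$. Part (c) of the next lemma is the argument on common transpositions of \cite[Section 8]{TT24}.

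\begin{lemma}\label{lem:rich}
Let $\rho$ and $\sigma$ be independent and conjugacy invariant, and let $k\in\{1,2\}$.
\begin{enumerate}
\item If $\rho$ is $1$-rich and $\sigma$ is $k$-rich, then $\rho\sigma$ is $k$-rich.
\item If $\sigma$ is $k$-rich, then its law stays bounded away from $\Unif_{\kS_n}$ as $n\to\infty$.
\item If $\rho$ and $\sigma$ are $2$-rich, then the law of $\rho\sigma$ stays bounded away from $\Unif_{\kS_n}$ as $n\to\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) A $k$-cycle of $\sigma$ whose points are fixed by $\rho$ is a $k$-cycle of $\rho\sigma$. Hence $\E[f_k(\rho\sigma)]\ge\E[f_k(\sigma)]\cdot\E\big[\binom{f_1(\rho)}k\big/\binom nk\big]$, and the last factor is bounded below.

(b) A uniform permutation has $\E[f_k]\le1$, so it satisfies $f_k\ge cn$ with probability $O(1/n)$.

(c) For some $c>0$, with probability at least $c^2$, both $a=f_2(\rho)$ and $b=f_2(\sigma)$ are at least $cn$. Condition on such cycle types, and let $N$ be the number of $2$-cycles common to $\rho$ and $\sigma$. Writing $(x)_h=x(x-1)\cdots(x-h+1)$, we have for fixed $h$
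\[
\E[(N)_h]=\frac{2^h(a)_h(b)_h}{(n)_{2h}}=\mu^h+o(1),\qquad\text{where}\quad\mu=\frac{2ab}{n^2}\in[2c^2,1/2].
\]
By the method of moments, $\P(N=m)=e^{-\mu}\mu^m/m!+o(1)$ for fixed $m$, uniformly in these cycle types. Each common $2$-cycle gives two fixed points of $\rho\sigma$. Removing the conditioning,
\[
\liminf_{n\to\infty}\P\big(f_1(\rho\sigma)\ge2m\big)\ge c^2e^{-1/2}\frac{(2c^2)^m}{m!}.
\]
A uniform permutation has at least $2m$ fixed points with probability at most $1/(2m)!$. This is strictly smaller than the bound above when $m$ is a large enough constant.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:time}(b)]
Suppose that the statement fails. Along a subsequence of values of $n$, there are then durations $t_a=\tau_a/\sqrt n>0$ with $\sum_a\tau_a\le T$ for which the distance tends to $0$. Call a round long if $\tau_a>T/3$, and short otherwise. There are at most two long rounds. Conjugacy invariant laws commute, so the outcome has the law of a product $\rho\sigma\sigma'$ of independent factors, where $\rho$ gathers the short rounds and each of $\sigma,\sigma'$ is a long round or the identity.

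We first show that $\rho$ is $1$-rich. Since $T/3<\tau_*$, the function $q_1$ is smooth and positive on $[0,T/3]$, with $q_1(0)=1$. By Proposition \ref{prop:estimates}(b), for large $n$ and all $0<\tau\le T/3$,
\[
\frac{m_1(\tau/\sqrt n)-1}{n-1}=q_1(\tau)+O(\tau/n)\ge e^{-C\tau},
\]
where $C$ depends on $T$. The function $(f_1-1)/(n-1)$ is a normalized irreducible character. By Schur's lemma, its expectation is multiplicative over independent conjugacy invariant factors. Hence $\E[f_1(\rho)-1]\ge e^{-CT}(n-1)$, whatever the number of short rounds.

Next, $q_1$ and $q_2$ have no common zero in $(0,3\tau_*]$. Indeed, by \cite[Table 9.5]{AS64}, the zeros of $J_1$ in $(0,3j_1]$ are $3.83\ldots$, $7.01\ldots$ and $10.17\ldots$, and their doubles are not among the positive zeros
\[
5.13\ldots,\quad8.41\ldots,\quad11.61\ldots,\quad14.79\ldots,\quad17.95\ldots,\quad21.11\ldots,\quad\dots
\]
of $J_2$. So $q_1+q_2$ is bounded below on $[T/3,T]$. By Proposition \ref{prop:estimates}(b), after extracting a further subsequence, each of $\sigma$ and $\sigma'$ is $1$-rich or $2$-rich.

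If one of them is $1$-rich, then $\rho\sigma\sigma'$ is $1$-rich or $2$-rich, by two applications of Lemma \ref{lem:rich}(a). This contradicts Lemma \ref{lem:rich}(b). Otherwise both are $2$-rich. Then $\rho\sigma$ and $\sigma'$ are independent and $2$-rich, which contradicts Lemma \ref{lem:rich}(c).
\end{proof}

\end{document}
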